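\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gl}{\mathcal{G}_\ell}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
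\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Connected monodromy fields via determinants]{Connected monodromy fields of CM abelian varieties\\ via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gallese and Lombardo that determines the connected monodromy field of a CM abelian variety from its periods. The proof compares two determinants in a connected family of abelian varieties, and relies neither on Deligne's theorem on absolute Hodge cycles nor on the CM case of the Mumford--Tate conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k\subset\C$, an abelian variety $A/k$ of dimension $g$, and a prime $\ell$. The rational Tate module of $A$ carries a representation
\[
\rho_\ell\colon \Gal(\bar k/k)\to \GL(V_\ell),
\]
and the Zariski closure $\Gl$ of its image is the \emph{$\ell$-adic monodromy group}. The automorphisms that $\rho_\ell$ sends into the identity component $\Gl^0$ form an open normal subgroup. Its fixed field $k(\varepsilon_A)$ is the \emph{connected monodromy field} of $A$.

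Serre proved that this field does not depend on $\ell$ \cite[no.~133]{Serre}. It can be larger than the field of definition $k(\End A)$ of the endomorphisms \cite{SZ}, and it has been studied for Jacobians with quaternionic multiplication \cite{CLV} and for Fermat Jacobians \cite{GGL1}. For varieties with complex multiplication, Gallese and Lombardo \cite{GL} described it in terms of periods. The purpose of this paper is to give a simpler proof of their theorem.

\subsection*{Main result}
Suppose that $\End(A_{\bar k})\otimes\Q$ contains a CM algebra $E$ of degree $2g$, and put $K=k(\End A)$. We use the following data, as in \cite{GL}.
\begin{itemize}
\item The homomorphisms $\chi_1,\dots,\chi_{2g}\colon E\to\C$, numbered so that $\Phi=\{\chi_1,\dots,\chi_g\}$ is the CM type of $A$. Their images generate a Galois CM field $F$. We write $\bar\chi_i=\chi_{c(i)}$, and $\tau\circ\chi_i=\chi_{\tau(i)}$ for a field automorphism $\tau$. The permutations $c$ and $\tau$ commute.
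\item A generator $\lambda$ of the free $E$-module $V=\HH_1(A(\C),\Q)$.
\item A basis $\omega_1,\dots,\omega_{2g}$ of $\HH^1_{\dR}(A/KF)$ with $\alpha^*\omega_i=\chi_i(\alpha)\omega_i$ for $\alpha\in E$ and $\tau\omega_i=\omega_{\tau(i)}$ for $\tau\in\Gal(\bar k/K)$. For instance, take the eigencomponents of a generator of the free $E\otimes K$-module $\HH^1_{\dR}(A/K)$.
\end{itemize}
The integrals $p_i=\int_\lambda\omega_i$ are non-zero, since $\omega_i$ does not vanish on $V=E\lambda$.

Over $F$, the $\chi_i$ give coordinates $x_1,\dots,x_{2g}$ on the torus $T=\Res_{E/\Q}\mathbb{G}_m\subseteq\GL_V$. The Mumford--Tate group $\MT(A)$ is the smallest $\Q$-subgroup of $T$ whose complex points contain the image of the Hodge cocharacter
\[
\mu(z)=(\underbrace{z,\dots,z}_{g},\underbrace{1,\dots,1}_{g}).
\]
It is connected and contains the scalars. An \emph{equation} for $\MT(A)$ is a Laurent monomial $f$ in the $x_i$ that equals $1$ on $\MT(A)$, and a set of equations is \emph{generating} if it cuts out $\MT(A)_F$ in $T_F$. Substituting $x_{\tau(i)}$ for $x_i$ turns an equation $f$ into another equation $\tau f$.

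\begin{definition}
An equation has degree zero, so we can write it in lowest terms as
\begin{equation}\label{eq:f}
f=\frac{x_{i_1}\cdots x_{i_n}}{x_{j_1}\cdots x_{j_n}}.
\end{equation}
On $A^{2n}$, consider $\omega_f=\bigotimes_{a=1}^n(\omega_{i_a}\otimes\omega_{c(j_a)})$ and $\sigma=\lambda^{\otimes 2n}$. The \emph{period} of $f$ is
\[
P(\sigma,\omega_f)=\frac{1}{(2\pi i)^n}\int_\sigma\omega_f=\prod_{a=1}^n\frac{p_{i_a}\,p_{c(j_a)}}{2\pi i}\in\C^\times .
\]
\end{definition}

We also need to evaluate $f$ on points with coefficients in a $\Q$-algebra $R$ that need not contain $F$. For $t\in T(R)=(E\otimes R)^\times$, set
\[
f[t]=\prod_{a=1}^n\frac{(\chi_{i_a}\otimes1)(t)}{(\chi_{j_a}\otimes1)(t)}\in(F\otimes R)^\times .
\]
This is the value of $f$ at the image of $t$ in $T(F\otimes R)$. Hence $t\in\MT(A)(R)$ if and only if $f[t]=1$ for all $f$ in a generating set.

\begin{theorem}[{Gallese--Lombardo \cite[Theorem 1.3]{GL}}]\label{thm:main}
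Suppose that $A/k$ has complex multiplication, and choose a finite generating set $\mathcal F$ of equations for $\MT(A)$. Then the period of every equation is algebraic, $k(\varepsilon_A)$ is an abelian extension of $K=k(\End A)$, and
\[
\Gal(\bar k/k(\varepsilon_A))=\{\tau\in\Gal(\bar k/K) : \tau P(\sigma,\omega_f)=P(\sigma,\omega_{\tau f})\text{ for all }f\in\mathcal F\}.
\]
\end{theorem}

\begin{proof}
Let $\tau\in\Aut(\C/K)$ and let $f$ be an equation. Since $\rho_\ell(\tau)$ commutes with $E$, it lies in $T(\Q_\ell)$. In Section~\ref{sec:periods} we define its de Rham counterpart $\rho_\infty(\tau)\in T(\C)$. The main point, Proposition~\ref{prop:rational}, is that $f[\rho_\ell(\tau)]$ and $f[\rho_\infty(\tau)]$ are one and the same element of $F^\times$. With this, Lemma~\ref{lem:periods} reads
\begin{equation}\label{eq:reciprocity}
\tau P(\sigma,\omega_f)=\tau(u)\cdot P(\sigma,\omega_{\tau f}),\qquad\text{where } u=f[\rho_\ell(\tau)]\in F^\times .
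\end{equation}
Thus $P(\sigma,\omega_f)$ has a countable orbit under $\Aut(\C/K)$, so it is algebraic.

Every element of $\Gal(\bar k/K)$ extends to $\C$. By \eqref{eq:reciprocity}, the period conditions therefore define the subgroup
\[
N=\{\tau\in\Gal(\bar k/K):\rho_\ell(\tau)\in\MT(A)(\Q_\ell)\}.
\]
It is the kernel of a homomorphism to the abelian group $T(\Q_\ell)/\MT(A)(\Q_\ell)$. It has finite index, since it contains every $\tau$ that fixes $KF$ and the periods of the $f\in\mathcal F$. So $\Gl^0$ lies in the Zariski closure of $\rho_\ell(N)$, which has two consequences.

First, $\Gl^0$ commutes with $\End(A_{\bar k})$. This ring acts faithfully on $V_\ell$, so any $\tau\in\Gal(\bar k/k)$ with $\rho_\ell(\tau)\in\Gl^0$ fixes all endomorphisms, and hence fixes $K$. Second, $\Gl^0\subseteq\MT(A)_{\Q_\ell}$, and equality holds by Lemma~\ref{lem:frobenius}. Together these give $\rho_\ell^{-1}(\Gl^0)=N$.
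\end{proof}

\begin{remark}
The argument also recovers, for CM abelian varieties, the equality $\Gl^0=\MT(A)_{\Q_\ell}$ and the fact that $k(\varepsilon_A)$ is independent of $\ell$.
\end{remark}

\subsection*{Comparison with earlier work}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite[\S\S1, 5--8]{GL}. It finds generators for the algebra of Hodge classes, identifies that algebra with the algebras of absolute Hodge cycles and of Tate classes, and computes the Galois action on each orbit of eigenspaces. Its inputs include Deligne's theorem that Hodge classes are absolute \cite[Theorem 2.11]{Del82}, the Mumford--Tate conjecture for CM varieties \cite{Pohlmann,Yu}, a description of $\Gl$ by Tate classes \cite[Theorem 2.2.2]{GGL2}, and a theorem of Larsen and Pink \cite{LP}. One could now replace Deligne's theorem by the Hodge conjecture for CM abelian varieties \cite{OpenAI,Milne26}, but that is a stronger result.

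We use none of these results, and none of the three algebras. Instead we regard the numerator and the denominator of \eqref{eq:f} as determinants attached to two fibres of one family. Beyond textbook facts on abelian varieties, we quote only the comparison theorems in cohomology and the algebraicity of that family (Theorem~\ref{thm:family}). Both are already among the inputs of Deligne's theorem. A reader who prefers to grant Deligne's theorem can replace Section~\ref{sec:det} by Remark~\ref{rmk:deligne}.

The individual ideas have well-known sources. The algebraicity of the periods is due to Shimura \cite{Shimura} and Deligne \cite{Del80}, and \eqref{eq:reciprocity} is implicit in the theory of CM motives \cite{Schappacher}. Determinant classes were introduced by Weil \cite{Weil}, and were deformed in unitary families by Gross \cite{Gross} and Deligne \cite[\S\S4--5]{Del82}. The varieties $B_i$ of Section~\ref{sec:det} are those used by Andr\'e \cite{Andre,Milne20} to shorten Deligne's treatment of the CM case. The last step of that section is a form of Deligne's Principle~B, argued with a class on the total space as in \cite{Blasius}. Our contribution is to cut this method down to what Theorem~\ref{thm:main} needs. Deligne and Andr\'e deform to a fibre on which the determinant classes are algebraic, and reach that fibre through the classification of hermitian forms over number fields. We join the numerator directly to the denominator, for which the Gram--Schmidt process is enough.

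\subsection*{Notation}
The following conventions apply throughout.
\begin{itemize}
\item Unlabelled tensor products are over $\Q$, and from now on $R=\C\times\Q_\ell$.
\item $\HH^n(Y,-)$ is the singular cohomology of $Y(\C)$. For an abelian variety $B$, we view its elements as alternating $n$-forms on $\HH_1(B,\Q)$.
\item The \emph{type} of an invertible element $\xi=-\bar\xi$ of a CM algebra, or of its tensor product with $\R$, is the CM type $\{\chi:\operatorname{Im}\chi(\xi)>0\}$. Every CM type is the type of some $\xi$ in the algebra. The form $\tr(\xi x\bar y)$ is then a rational Riemann form for the complex structure given by that type; see \cite[Example 2.9]{MilneCM}.
\end{itemize}

\section{Computing the Galois action on periods}\label{sec:periods}

Fix $\tau\in\Aut(\C/K)$. Let $Y$ be a smooth complex variety and $\tau Y=Y\times_{\C,\tau}\C$ its conjugate. Pull-back along $\tau Y\to Y$ gives a $\tau$-semilinear map on algebraic de Rham cohomology and a $\Q_\ell$-linear map on \'etale cohomology. The comparison theorems \cite{Grothendieck} and \cite[III.3.12]{MilneEC} identify these two cohomology rings, naturally in $Y$, with $\HH^*(Y,\C)$ and $\HH^*(Y,\Q_\ell)$. Restrict the two maps to $\HH^*(Y,\Q)$ and extend $R$-linearly. The result is a homomorphism of $R$-algebras
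\[
\theta\colon \HH^*(Y,R)\to\HH^*(\tau Y,R),
\]
and it is natural: $\theta\circ\iota^*=(\tau\iota)^*\circ\theta$ for every morphism $\iota$.

If $B$ is an abelian variety over $K$, then $\tau B_\C=B_\C$. Let $\rho_B(\tau)\in\GL(\HH_1(B,R))$ be the inverse transpose of $\theta$ on $\HH^1$. As $\HH^1$ generates the cohomology ring,
\begin{equation}\label{eq:theta}
\theta\eta=\eta\circ\rho_B(\tau)^{-1}\qquad\text{for every alternating form }\eta\in\HH^n(B,R).
\end{equation}
By naturality, the maps $\rho_B(\tau)$ commute with homomorphisms defined over $K$. In particular $\rho_A(\tau)$ commutes with $E$, so it lies in $T(R)$. Its $\ell$-adic component is $\rho_\ell(\tau)$, because \'etale $\HH^1$ is dual to the Tate module. We define $\rho_\infty(\tau)$ to be its complex component:
\[
\rho_A(\tau)=(\rho_\infty(\tau),\rho_\ell(\tau))\in T(\C)\times T(\Q_\ell).
\]

\begin{lemma}\label{lem:periods}
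For every equation $f$, the ratio $\tau P(\sigma,\omega_f)/P(\sigma,\omega_{\tau f})$ is the image of $f[\rho_\infty(\tau)]$ under the map $F\otimes\C\to\C$, $y\otimes z\mapsto\tau(y)z$.
\end{lemma}

\begin{proof}
Let $t=\rho_\infty(\tau)$, with coordinates $t_1,\dots,t_{2g}$. For $\omega\in\HH^1_{\dR}(A/\C)$ we have $\tau(\int_\lambda\omega)=\int_{t\lambda}\tau\omega$. Indeed, both sides are $\tau$-semilinear in $\omega$, and they agree on $\HH^1(A,\Q)$ by \eqref{eq:theta}. Taking $\omega=\omega_i$ gives
\begin{equation}\label{eq:p}
\tau(p_i)=t_{\tau(i)}\,p_{\tau(i)}.
\end{equation}

Choose $\xi\in E$ of type $\Phi$, and consider the Riemann form $\psi(\alpha\lambda,\beta\lambda)=\tr_{E/\Q}(\xi\alpha\bar\beta)$ on $V$. The corresponding polarization differs from a $K$-rational one by an element of $\End(A_{\bar k})\otimes\Q$, so it is defined over $K$. Its de Rham class $2\pi i\,\psi$ is therefore fixed by $\tau$. By \eqref{eq:theta}, this says that $\tau(2\pi i)\,\psi(x,y)=2\pi i\,\psi(tx,ty)$. Since $\psi(tx,ty)=\psi(t\bar tx,y)$, where the bar is the $\C$-linear extension of the involution of $E$, we get
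\begin{equation}\label{eq:legendre}
\tau(2\pi i)=t_j\,t_{c(j)}\cdot2\pi i\qquad\text{for every }j.
\end{equation}
(This is a form of the Legendre relation; compare \cite[Theorem 9.1]{GL}.) Apply \eqref{eq:p}, and \eqref{eq:legendre} with $j=\tau(j_a)$, to the $a$-th factor of the period. We find
\[
\frac{\tau P(\sigma,\omega_f)}{P(\sigma,\omega_{\tau f})}=\prod_{a=1}^n\frac{t_{\tau(i_a)}}{t_{\tau(j_a)}}.
\]
The map in the statement sends $(\chi_i\otimes1)(t)$ to $t_{\tau(i)}$, so the lemma follows.
\end{proof}

\section{Computing the determinant in a family}\label{sec:det}

Let $h$ be a non-degenerate skew-hermitian form on $W=F^n$, and put $\Lambda=\mathcal O_F^n$. Let $D$ be the space of $F$-linear complex structures on $W_\R$ for which $\tr_{F/\Q}h$ is a Riemann form. This is the connected symmetric domain $\prod_v \mathrm U(r_v,s_v)/(\mathrm U(r_v)\times \mathrm U(s_v))$, where $(r_v,s_v)$ are the signatures of $h$ at the infinite places of $F$. Let $\Gamma$ be the group of matrices in $\SL_n(\mathcal O_F)$ that preserve $h$ and are congruent to $1$ modulo $3$. It acts freely on $D$. We need the following classical fact.

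\begin{theorem}[Baily--Borel, Borel, Mumford]\label{thm:family}
The bundle of real tori
\[
Y=\Gamma\backslash(D\times W_\R/\Lambda)\longrightarrow S=\Gamma\backslash D
\]
underlies an abelian scheme over a smooth connected complex variety. Its fibre at the class of $J\in D$ is $W_\R/\Lambda$ with the complex structure $J$.
\end{theorem}

Here $S$ is algebraic by \cite{BB}, its map to the Siegel modular variety of level $3$ is algebraic by \cite{Borel}, and $Y$ is the pull-back of the universal abelian scheme \cite[Chapter 7]{GIT}. The next lemma will place two given products of CM varieties in such a family.

\begin{lemma}\label{lem:bases}
Let $\Phi_1,\dots,\Phi_n$ and $\Phi'_1,\dots,\Phi'_n$ be CM types on $F$. Suppose that each embedding $F\to\C$ belongs to as many of the $\Phi_a$ as of the $\Phi'_a$. Then there is a skew-hermitian form $h$ on $W$ with two orthogonal bases $(e_a)$ and $(e'_a)$ such that $h(e_a,e_a)$ has type $\Phi_a$ and $h(e'_a,e'_a)$ has type $\Phi'_a$.
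\end{lemma}

\begin{proof}
Take $h(x,y)=\sum_a\xi_ax_a\bar y_a$ with $\xi_a\in F$ of type $\Phi_a$, and let $(e_a)$ be the standard basis. The space $W_\R$ is a product of copies of $\C^n$, one for each infinite place of $F$. By the hypothesis, we can permute the standard basis separately in each copy so as to obtain an orthogonal $F\otimes\R$-basis of $W_\R$ with types $\Phi'_1,\dots,\Phi'_n$.

Approximate this basis by vectors of $W$, and orthogonalize them by Gram--Schmidt, without normalizing. The process is defined and continuous near our orthogonal basis, fixes that basis, and takes vectors of $W$ to vectors of $W$. The type is locally constant, so a close enough approximation yields $(e'_a)$.
\end{proof}

\begin{proposition}\label{prop:rational}
For every equation $f$ and every $\tau\in\Aut(\C/K)$, the element $f[\rho_A(\tau)]$ of $(F\otimes R)^\times$ lies in $F^\times$.
\end{proposition}

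\begin{proof}
\emph{Step 1: writing $f$ as a ratio of determinants.}
The map $\chi_i$ identifies a factor $E'$ of $E$ with a subfield of $F$. Let $A'$ be the corresponding isogeny factor of $A_K$, and put $B_i=(A')^{[F:E']}$. A basis of $F$ over $E'$ gives an embedding $F\to\End(B_i)\otimes\Q$ and an identification
\[
\HH_1(B_i,\Q)=V\otimes_{E,\chi_i}F
\]
of one-dimensional $F$-vector spaces. The Hodge decomposition and the maps $\rho_B(\tau)$ are compatible with isogeny factors and products over $K$. Hence $B_i$ has CM type $\{\gamma\colon F\to\C\mid\gamma\circ\chi_i\in\Phi\}$, and $\rho_{B_i}(\tau)$ is multiplication by $(\chi_i\otimes1)(\rho_A(\tau))$.

With $f$ as in \eqref{eq:f}, put $B=\prod_aB_{i_a}$ and $B'=\prod_aB_{j_a}$. If $\Delta$ and $\Delta'$ are the determinants of $\rho_B(\tau)$ and $\rho_{B'}(\tau)$ over $F\otimes R$, then
\[
f[\rho_A(\tau)]=\Delta/\Delta'.
\]

\emph{Step 2: joining $B$ to $B'$.}
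Let $\Phi_a$ and $\Phi'_a$ be the CM types of $B_{i_a}$ and $B_{j_a}$. For each $\gamma\in\Gal(F/\Q)$, the monomial $\gamma f$ is an equation, so
\[
1=(\gamma f)(\mu(z))=z^{\#\{a\,:\,\gamma\in\Phi_a\}-\#\{a\,:\,\gamma\in\Phi'_a\}}\qquad\text{for all }z\in\C^\times.
\]
Thus Lemma~\ref{lem:bases} applies. Let $Y\to S$ be the family attached to the resulting form $h$. Giving each line $Fe_a\otimes\R$ the complex structure of type $\Phi_a$ defines a point of $D$, and the fibre there is $F$-linearly isogenous to $B_\C$. The basis $(e'_a)$ does the same for $B'$. We obtain morphisms
\[
\iota\colon B_\C\to Y,\qquad \iota'\colon B'_\C\to Y,
\]
each of which is an $F$-linear isogeny onto a fibre.

The determinant $\det\colon W^n\to F$ defines a constant $F\otimes\R$-valued $n$-form on $W_\R/\Lambda$. Its pull-back to $D\times W_\R/\Lambda$ is closed, and is $\Gamma$-invariant because $\Gamma\subset\SL_n(F)$. It therefore gives a class in $\HH^n(Y,F\otimes\R)$. Applying a $\Q$-linear retraction $\R\to\Q$ to the coefficients, we get a class $w\in\HH^n(Y,F)$ that still restricts to $\det$ on every fibre. So $d=\iota^*w$ and $d'=\iota'^*w$ are non-zero alternating $F$-multilinear forms on the $n$-dimensional $F$-vector spaces $\HH_1(B,\Q)$ and $\HH_1(B',\Q)$.

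\emph{Step 3: conjugating the family.}
The morphisms $\tau\iota\colon B_\C\to\tau Y$ and $\tau\iota'\colon B'_\C\to\tau Y$ are isogenies onto two fibres of the abelian scheme $\tau Y\to\tau S$. Topologically this is a fibre bundle over a connected base. Isogenies are isomorphisms on rational cohomology, so transport along a path gives a $\Q$-linear map
\[
L\colon\HH^n(B,\Q)\to\HH^n(B',\Q)\qquad\text{with}\qquad L\circ(\tau\iota)^*=(\tau\iota')^*.
\]
Extend all maps $F\otimes R$-linearly, and apply this identity to $\theta w\in\HH^n(\tau Y,F\otimes R)$. By naturality and \eqref{eq:theta},
\[
(\tau\iota)^*\theta w=\theta d=\Delta^{-1}d,\qquad(\tau\iota')^*\theta w=\theta d'=\Delta'^{-1}d'.
\]
Hence $L(d)=(\Delta/\Delta')\,d'$. Both $L(d)$ and $d'$ take values in $F$ on $\HH_1(B',\Q)$. Evaluating them on an $F$-basis, where $d'$ is non-zero, shows that $\Delta/\Delta'\in F^\times$.
\end{proof}

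\begin{remark}\label{rmk:deligne}
If one grants Deligne's theorem \cite[Theorem 2.11]{Del82}, this section can be replaced by the following argument. Let $(v_i)$ be an eigenbasis of $V\otimes F$ for the characters $\chi_i$. The tensor $v_f=\bigotimes_a(v_{i_a}\otimes v_{j_a}^\vee)$ is fixed by $\MT(A)_F$, so it is an $F$-linear combination of Hodge classes. These are absolute, so $\rho_A(\tau)$ takes them to rational tensors. Since $\rho_A(\tau)v_f=f[\rho_A(\tau)]\,v_f$, the factor $f[\rho_A(\tau)]$ lies in $F$.
\end{remark}

\section{Computing the identity component}

One Frobenius element is enough to bound $\Gl^0$ from below. The idea goes back to Pohlmann \cite{Pohlmann} and to Serre's Frobenius tori \cite[no.~133]{Serre}. It requires only the completely split case of the Shimura--Taniyama formula \cite{ST}, which we prove along the way.

\begin{lemma}\label{lem:frobenius}
We have $\MT(A)_{\Q_\ell}\subseteq\Gl^0$.
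\end{lemma}

\begin{proof}
Choose $m\geq1$ with $m\mathcal O_E\subseteq\End(A_K)$. Choose a prime $q\nmid\ell m$ that splits completely in $KF$ and a place $v\mid q$ of $KF$ at which $A$ has good reduction $\tilde A$. The residue field is $\mathbb F_q$, and $v(q)=1$ for the normalized valuation.

The Frobenius endomorphism $\varphi$ of $\tilde A$ acts on $V_\ell$ as $\rho_\ell(\mathrm{Frob}_v)\in E\otimes\Q_\ell$. Since $\End(\tilde A)\otimes\Q_\ell$ acts faithfully on $V_\ell$, it follows that $\varphi$ lies in $E$, and so in $\mathcal O_E$. Frobenius multiplies the Weil pairing of the polarization $\psi$ of Section~\ref{sec:periods} by $q$. Thus $\varphi\bar\varphi=q$, and the non-negative integers $v(\chi_i(\varphi))$ and $v(\chi_{c(i)}(\varphi))$ have sum $1$.

The endomorphism $m\varphi$ acts on the Lie algebra of the smooth model of $A$ at $v$ with eigenvalues $m\chi_1(\varphi),\dots,m\chi_g(\varphi)$. This action is zero modulo $v$, because Frobenius has zero differential. Consequently
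\[
v(\chi_i(\varphi))=1\quad\text{for }i\leq g,\qquad v(\chi_i(\varphi))=0\quad\text{for }i>g.
\]

Let $Z\subseteq T$ be the Zariski closure of the group generated by $\varphi\in T(\Q)$. It is defined over $\Q$, and $Z_{\Q_\ell}\subseteq\Gl$. Over $\C$, it is cut out by the monomials $\prod_ix_i^{r_i}$ with $\prod_i\chi_i(\varphi)^{r_i}=1$. Taking valuations gives $r_1+\dots+r_g=0$, so each such monomial equals $1$ on the image of $\mu$. Therefore $\MT(A)\subseteq Z$. The lemma follows because $\MT(A)$ is connected.
\end{proof}

This was the last statement used in the proof of Theorem~\ref{thm:main}.

\section{An example}

\begin{example}[Quadratic twists]
Suppose that $k=K\supseteq F$. Then $\tau f=f$ for all $\tau\in\Gal(\bar k/k)$, so the periods of the $f\in\mathcal F$ generate $k(\varepsilon_A)$ over $k$. Suppose also that $k(\varepsilon_A)=k$ and that $A=A_1\times A_2$, where $A_1$ and $A_2$ have no common geometric isogeny factor. Twisting $A_2$ by $k(\sqrt d)/k$ changes neither $K$ nor the Mumford--Tate group. In a suitable basis, it multiplies the $p_i$ that belong to $A_2$ by $\sqrt d$. The connected monodromy field of the twisted product is thus $k(\sqrt d)$ if some $f\in\mathcal F$ has odd degree in the variables of $A_2$, and is $k$ otherwise. This is the mechanism behind \cite[Example 4.2]{SZ}, which is checked numerically in \cite[\S10]{GL}.
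\end{example}

\end{document}
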